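\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\s}{{*}}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[De Finetti theorems]{A short proof of the classification of de Finetti type
theorems for $*$-random variables}
\author{Claude}
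\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu classified the maximal distributional symmetries of exchangeable and quantum
exchangeable sequences of $*$-random variables, together with the de Finetti theorems
attached to them. We give a short proof. A minimal counterexample argument on set
partitions shows that invariance is equivalent to a set of relations indexed by words in
two letters, and one elementary proposition lists the sets of such relations that a
biunitary matrix can satisfy. The classification of the symmetries then needs no
de Finetti theorem, conditional expectation or von Neumann algebra, and it holds for an
arbitrary linear functional on a $*$-algebra.
\end{abstract}

\section{Introduction}

A matrix $u=(u_{ij})$ acts on random variables by $x_j\mapsto\sum_i x_iu_{ij}$, and one
may ask which matrices preserve the joint distribution. By de Finetti's theorem, an
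infinite sequence that is invariant under permutation matrices is conditionally
independent and identically distributed. Freedman \cite{Fr} showed that invariance under
orthogonal matrices makes it conditionally Gaussian.

In free probability the entries of $u$ need not commute, and groups give way to the
quantum groups of Woronowicz \cite{Wo} and Wang \cite{Wa1,Wa2}. K\"ostler and Speicher
\cite{KS} characterized freeness with amalgamation by invariance under quantum
permutations. Curran extended this to sequences of algebras \cite{Cu1} and treated
quantum rotations \cite{Cu2}. Banica, Curran and Speicher \cite{BCS} found further
theorems of this kind for the easy quantum groups of \cite{BS}, and Liu \cite{Liu1}
showed that their list is complete for selfadjoint variables in the classical and free
cases.

\begin{question}
Which (quantum) groups can be the maximal distributional symmetry of a (quantum)
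exchangeable sequence of $*$-random variables, and which distributions do they
characterize?
\end{question}

Liu answered this question in \cite{Liu2}. We give a simpler proof of the three main
theorems of that paper.

A \emph{word} is a nonempty finite sequence $w=w_1\cdots w_k$ of letters $1,\s$. Its
\emph{charge} $\ch(w)$ is the number of $1$'s minus the number of $\s$'s. It is
\emph{alternating} if it has the form $1\s\cdots1\s$ or $\s1\cdots\s1$, so alternating
words have even length. For an $n\times n$ matrix $u$ over a unital $C^*$-algebra,
consider the relation
\begin{equation}\tag{$R_w$}
\sum_{i=1}^n u_{ij_1}^{w_1}\cdots u_{ij_k}^{w_k}=\delta(j_1,\dots,j_k)\,1
\qquad\text{for all } j_1,\dots,j_k,
\end{equation}
where $\delta$ is $1$ if all its arguments agree and $0$ otherwise. Call $u$
\emph{biunitary} if $u$ and $\bar u=(u_{ij}^*)$ are unitary. Each row $G$ of the table
below gives a sequence of quantum groups $G^+=(C(G^+,n))_n$, by imposing $(R_w)$ on a
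biunitary matrix for the defining words $w$. Imposing commutativity as well gives a
sequence of groups $G=(C(G,n))_n$. A random variable is \emph{of type $G$} if its
cumulants vanish on all words outside $W_G$.

\begin{center}
\small
\begin{tabular}{llll}
\hline
$G$ & defining words & $W_G$ & name of the type\\
\hline
$U$ & none & $1\s,\ \s1$ & circular (Gaussian)\\
$O$ & $11$ & words of length $2$ & orthogonal\\
$B$ & $1$ & $1,\ \s,\ 1\s,\ \s1$ & shifted circular (shifted Gaussian)\\
$B_s$ & $1,\ 11$ & words of length $\le2$ & shifted orthogonal\\
$H'$ & $1\s1\s$ & alternating words & R-diagonal\\
$H_0$ & $11\s\s$ & words of charge $0$ & free unitary (unitary)\\
$H_m$, $m\ge3$ & $1\cdots1$ ($m$ letters) & words of charge in $m\Z$ & $m$-unitary\\
$H_s$ & $11,\ 1111$ & words of even length & symmetric\\
$S$ & $11,\ 111$ & all words & arbitrary\\
\hline
\end{tabular}
\end{center}

Names in parentheses are the classical ones. We also write $H_1=S$ and $H_2=H_s$, so that
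$W_{H_m}=\{w:\ch(w)\in m\Z\}$ for every $m\ge0$. In the \emph{classical case} the row
$H'$ is omitted, and only matrices over commutative $C^*$-algebras are considered.

\begin{Theorem}\label{finite}
Let $(\M,\E)$ be a $\B$-valued probability space and $G$ a row of the table. Unless $G$
is one of the $H_m$, $m\ge0$, assume $n\ge2$; if $G=B_s$, assume $n\ge3$.
\begin{itemize}
\item[A.] Free case: if $x_1,\dots,x_n$ are free over $\B$, then they are identically
distributed of type $G$ if and only if they are $C(G^+,n)$-invariant over $\B$.
\item[B.] Classical case: if $\M$ is commutative and $x_1,\dots,x_n$ are conditionally
independent, then they are identically distributed of type $G$ if and only if they are
$C(G,n)$-invariant over $\B$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{definetti}
Let $\M$ be a von Neumann algebra generated by $X=(x_i)_{i\in\N}$, with a faithful normal
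state $\phi$.
\begin{itemize}
\item[A.] Free case: if $X$ is $G^+$-invariant, there is a $\phi$-preserving conditional
expectation onto a unital $W^*$-subalgebra $\B$ over which the $x_i$ are free and
identically distributed of type $G$.
\item[B.] Classical case: if $\M$ is commutative and $X$ is $G$-invariant, the same holds
with conditional independence in place of freeness.
\end{itemize}
\end{Theorem}

The main result says that there are no other maximal symmetries.

\begin{Theorem}\label{main}
Let $X=(x_i)_{i\in\N}$ be a sequence in a unital $*$-algebra with a linear functional
$\phi$.
\begin{itemize}
\item[A.] Free case: if $X$ is $S^+$-invariant, there is a row $G$ with the following
property. For every $n$ and every compact matrix quantum group $(\A,u)$ of size $n$ with
$u$ biunitary, $X$ is $u$-invariant if and only if $(\A,u)$ is a quantum subgroup of
$C(G^+,n)$.
\item[B.] Classical case: if $X$ is $S$-invariant, the same holds for commutative $\A$,
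with $C(G,n)$ in place of $C(G^+,n)$ and $G\neq H'$.
\end{itemize}
If $\phi$ is a faithful state and the $x_i$ are not all equal, the assumption that $u$ is
biunitary can be dropped.
\end{Theorem}

In the notation of \cite{Liu2}, $\mathcal{DS}(X,\phi)$ equals $G^+$, respectively $G$.
There the theorem is stated for $W^*$-probability spaces. The version above also covers
unbounded variables with all moments, such as Gaussian ones. The lower bounds on $n$ in
Theorem \ref{finite} and the exception for constant sequences in Theorem \ref{main} do
not appear in the statements of \cite{Liu2}, but Section \ref{remarks} shows that they
are needed.

The proof of Theorem \ref{main} in \cite{Liu2} passes to the tail algebra by the free
de Finetti theorem and uses operator-valued cumulants. It then analyses the relations
through a norm inequality for operator-valued Hadamard products, and finishes by
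intersecting the quantum groups and invoking the selfadjoint classification \cite{Liu1}.
Our proof is self-contained and has two steps.
\begin{enumerate}
\item The words $w$ for which a biunitary matrix satisfies $(R_w)$ form one of the sets
$W_G$ (Proposition \ref{list}). One starts by multiplying $(R_w)$ by an inverse matrix.
\item There is a set $D$ of words, read off from the scalar moments, such that $X$ is
$u$-invariant exactly when $u$ satisfies $(R_w)$ for all $w\in D$ (Proposition
\ref{criterion}). One isolates a block of a partition by placing all the other blocks on
variables that $u$ does not move.
\end{enumerate}
Theorem \ref{finite} follows from the first step and the moment-cumulant formula. The
basic de Finetti theorems are quoted only for Theorem \ref{definetti}, as they are in
\cite{Liu2}.

Several ingredients are due to others. The list, the link between nonzero cumulants and
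the relations $(R_w)$, and the observation that long relations force partial isometries
and often normality are Liu's \cite{Liu2}. The quantum groups belong to the
classification of Tarrago and Weber \cite{TW}, which we do not use. The scalar cumulants
of Section \ref{proof3} are Lehner's \cite{Le1}. From \cite{KS} we take the removal of
interval blocks, the test matrix made of two projections, and the passage from $\phi$ to
the conditional expectation. Lemma \ref{crossing} is known in $W^*$-probability spaces,
by \cite{KS,Cu1} and \cite[Section 1.2]{Le4}; we prove it directly.

Section 2 fixes notation. Section 3 classifies the relations. Section 4 proves Theorems
\ref{finite} and \ref{definetti}. Section 5 proves Theorem \ref{main} and does not depend
on Section 4. Section 6 discusses the hypotheses.

\section{Definitions and Notation}

Let $[n]=\{1,\dots,n\}$, and let $\bar d$ denote the letter other than $d$. For a word
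$w$ of length $k$ and $k$-tuples of indices $\ii,\jj$, put
\[
a^w=a^{w_1}\cdots a^{w_k},\qquad
x_\ii^w=x_{i_1}^{w_1}\cdots x_{i_k}^{w_k},\qquad
u^w_{\ii\jj}=u_{i_1j_1}^{w_1}\cdots u_{i_kj_k}^{w_k}.
\]
We write $W(u)$ for the set of words $w$ such that $u$ satisfies $(R_w)$.

\subsection{Compact quantum groups}
A \emph{compact matrix quantum group} $(\A,u)$ of size $n$ is a unital $C^*$-algebra
generated by the entries of $u\in M_n(\A)$, such that $u$ and $\bar u$ are invertible and
$u_{ij}\mapsto\sum_l u_{il}\otimes u_{lj}$ extends to a $*$-homomorphism
$\A\to\A\otimes_{\min}\A$. Biunitarity and each $(R_w)$ pass from $u$ to the matrix
$(\sum_l u_{il}\otimes u_{lj})$, so the universal $C^*$-algebras $C(G^+,n)$ and $C(G,n)$
are examples. The pair $(\A,u)$ is a \emph{quantum subgroup} of one of these if some
$*$-homomorphism sends its generators to the $u_{ij}$, that is, if $u$ satisfies its
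defining relations.

\subsection{Distributional symmetries}
When $u\in M_n(\A)$ acts on an infinite sequence, we extend it by $u_{ij}=\delta_{ij}1$
whenever $i>n$ or $j>n$. The extended matrix satisfies the same relations $(R_w)$. The
following is the definition of \cite[Section 2.5]{Liu2}.

\begin{definition}\label{inv}
A sequence $X=(x_i)_{i\in\N}$ is \emph{$u$-invariant} if
\[
\sum_{\ii}\phi(x_\ii^w)\,u^w_{\ii\jj}=\phi(x_\jj^w)\,1
\]
for all words $w$ and all tuples $\jj$ in $\N$. It is \emph{$G^+$-invariant}
(\emph{$G$-invariant}) if this holds for the generating matrix of $C(G^+,n)$ (of
$C(G,n)$) for every $n$.
\end{definition}

A \emph{$\B$-valued probability space} is a unital $*$-algebra $\M$ with a unital
$*$-subalgebra $\B$ and a unital $*$-preserving $\B$-bimodule map $\E:\M\to\B$. A tuple
$(x_1,\dots,x_n)$ is \emph{$u$-invariant over $\B$} if
\[
\sum_{\ii\in[n]^k}\E[x_{i_1}^{w_1}b_1\cdots x_{i_k}^{w_k}b_k]\otimes u^w_{\ii\jj}
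=\E[x_{j_1}^{w_1}b_1\cdots x_{j_k}^{w_k}b_k]\otimes1
\]
for all $w$, all $\jj\in[n]^k$ and all $b_r\in\B$. In both settings, invariance under the
generating matrix of a universal algebra is the same as invariance under every matrix
satisfying its defining relations.

\subsection{Partitions}
Partitions of $[k]$ are ordered by refinement, and $1_k$ is the partition with one block.
The partition $\ker\ii$ joins $r$ and $t$ when $i_r=i_t$. A partition is \emph{crossing}
if there are $r<t<r'<t'$ with $r,r'$ in one block and $t,t'$ in another. The \emph{block
words} of $(\pi,w)$ are the subwords $w|_V$ for $V\in\pi$. Given $u$, define
\[
\Delta^w_\pi(\jj)=\sum_{\ii:\ \pi\le\ker\ii}u^w_{\ii\jj}\;-\;
\prod_{V\in\pi}\delta(\jj|_V)\,1 .
\]
The product is $1$ if $\pi\le\ker\jj$ and $0$ otherwise. Note that $(R_w)$ says
$\Delta^w_{1_k}=0$.

\begin{lemma}\label{blocks}
Suppose that all block words of $(\pi,w)$ lie in $W(u)$, and that $\pi$ is noncrossing or
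$\A$ is commutative. Then $\Delta^w_\pi=0$.
\end{lemma}

\begin{proof}
Choose a block $V$, taking an interval if $\pi$ is noncrossing. The factors of
$u^w_{\ii\jj}$ indexed by $V$ can be written consecutively. Summing over the common value
of $\ii$ on $V$ replaces them by the scalar $\delta(\jj|_V)$. Delete $V$ and repeat.
\end{proof}

\section{Universal relations for quantum groups}

Let $u$ be biunitary, $d$ a letter and $v$ a word of length $l$. The matrix
$(u^d_{ir})_{r,i}$ has inverse $(u^{\bar d}_{ir})_{i,r}$. Multiplying $(R_{dv})$ on the
left by this inverse shows that $(R_{dv})$ is equivalent to
\begin{equation}\label{row}
u_{ij_1}^{v_1}\cdots u_{ij_l}^{v_l}=\delta(j_1,\dots,j_l)\,u_{ij_1}^{\bar d}
\qquad\text{for all } i,j_1,\dots,j_l .
\end{equation}
Multiplying on the right shows in the same way that $(R_{vd})$ is equivalent to
\eqref{row}. Thus $W(u)$ is closed under cyclic rotation, and $dv\in W(u)$ implies
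$a^v=a^{\bar d}$ for every entry $a$ of $u$.

\begin{proposition}\label{list}
If $u\in M_n(\A)$ is biunitary, then $W(u)=W_G$ for some row $G$. If $\A$ is commutative,
then $G\ne H'$.
\end{proposition}

\begin{proof}
Put $W=W(u)$. Biunitarity gives $1\s,\s1\in W$. Taking adjoints shows that
$1\in W\Leftrightarrow\s\in W$ and $11\in W\Leftrightarrow\s\s\in W$. So if all words in
$W$ have length at most $2$, then $W$ is $W_U$, $W_O$, $W_B$ or $W_{B_s}$. Assume now
that $W$ contains a word of length at least $3$.

(a) \emph{If $W$ contains a non-alternating word of length at least $2$, then all entries
are normal.} After rotation the word begins and ends with the same letter $d$. By
\eqref{row}, every entry $a$ satisfies $a^{\bar d}=c\,a^d$ for a contraction $c$, so
$a^da^{\bar d}\le a^{\bar d}a^d$. Both sides sum to $1$ along each column, so they are
equal.

(b) \emph{All entries are partial isometries.} Take $dv\in W$ with $v$ of length $l\ge2$.
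For an entry $a$, let $p=a^da^{\bar d}$. By \eqref{row}, $p=(a^v)^*a^v$. By (a), either
$dv$ is alternating or $a$ is normal, and in both cases $(a^v)^*a^v=p^l$. So the positive
element $p$ satisfies $p=p^l$ and is a projection.

Projections with sum $1$ are pairwise orthogonal. Hence entries $a,b$ at different places
of one row or column satisfy $a^*b=ab^*=0$. Together with $aa^*a=a$, this shows that $W$
contains every alternating word, and that $1\in W$ implies $1\s1\in W$. If some entry is
not normal, (a) now gives $W=W_{H'}$.

Otherwise all entries are normal, as is automatic for commutative $\A$. Then $a$ and $b$
as above have orthogonal supports, so $a^db^e=0$ for all letters $d,e$. Therefore $(R_w)$
holds at every nonconstant $\jj$, the column sums $z_j=\sum_iu_{ij}$ are unitary, and
\[
\sum_i(u_{ij})^w=(z_j)^w=z_j^{\ch(w)} .
\]
The integers $t$ with $z_1^t=\dots=z_n^t=1$ form a subgroup $m\Z$, and $W=W_{H_m}$.
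\end{proof}

For any set $D$ of words there is a smallest set $W_G$ containing $D$. We denote its row
by $G(D)$. Explicitly:
\begin{itemize}
\item if all words in $D$ have length at most $2$, then $W_{G(D)}$ is the smallest of
$W_U,W_O,W_B,W_{B_s}$ that contains $D$;
\item if $D$ has a longer word, consists of alternating words, and we are in the free
case, then $G(D)=H'$;
\item otherwise $G(D)=H_m$, where $m=\gcd\{\ch(w):w\in D\}$.
\end{itemize}
This rule sends the defining words of each row $G$ to $G$ itself.

\begin{corollary}\label{hull}
Let $D$ be a set of words, $G=G(D)$, and $u$ biunitary. Then $D\subseteq W(u)$ if and
only if $W_G\subseteq W(u)$, if and only if $u$ satisfies the defining relations of $G$.
\end{corollary}

\begin{proof}
By Proposition \ref{list}, $W(u)$ is one of the sets in the table. Among these, $W_G$ is
the smallest containing $D$, and also the smallest containing the defining words of $G$.
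\end{proof}

\begin{remark}
Our presentations agree with those of \cite[Section 4]{Liu2}. By \eqref{row}, $(R_{11})$
says that the entries are selfadjoint. Given this, $(R_{111})$ says that they are
projections, and $(R_{1111})$ that their squares are projections. The relation $(R_1)$
says that the column sums are $1$, and biunitarity then gives the same for the rows.
\end{remark}

The next lemma is needed only for Theorems \ref{finite} and \ref{definetti}. Similar
examples, including the one for $H'$, appear in \cite[Section 4]{Liu2}.

\begin{lemma}\label{test}
For $G$ and $n$ as in Theorem \ref{finite}, there is a biunitary $n\times n$ matrix $u$
with $W(u)=W_G$. It has scalar entries unless $G=H'$.
\end{lemma}

\begin{proof}
For $H_m$ take $\zeta I$, where $|\zeta|=1$ and $\zeta$ has order $m$ (infinite order if
$m=0$). For $H'$ take
$\left(\begin{smallmatrix}a&a^*\\a^*&a\end{smallmatrix}\right)\oplus I$ with
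$a=e_{12}\in M_2(\C)$. It satisfies $(R_{1\s1\s})$ and has a non-normal entry, so
$W(u)=W_{H'}$ by the proof of Proposition \ref{list}.

Let $P$ be the matrix with all entries $1/n$. For $U$, $B$, $B_s$, $O$ take respectively
\[
\sqrt{-1}\,P+(I-P),\qquad P+\sqrt{-1}\,(I-P),\qquad 2P-I,\qquad
\tfrac1{\sqrt2}\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)\oplus I .
\]
Each has an entry of modulus strictly between $0$ and $1$, so by (b) above $W(u)$ has no
word of length at least $3$. Only the second and third have all column sums $1$, and only
the last two are real.
\end{proof}

\section{Finite sequences and de Finetti theorems}

Let $\kappa_k$ denote the $\B$-valued free cumulants in the free case, and the
$\B$-valued classical cumulants in the classical case. For a random variable $x$, put
\[
K(x)=\{w:\ \kappa_k(x^{w_1}b_1,\dots,x^{w_k}b_k)\ne0\text{ for some }b_1,\dots,b_k\in\B\}.
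\]
Thus $x$ is of type $G$ when $K(x)\subseteq W_G$. These are the types of
\cite[Section 5]{Liu2}. For the shifted types, recall that adding an element of $\B$
changes only the first cumulants. Symmetric means that $x$ and $-x$ have the same
distribution.

We use the moment-cumulant formula and the vanishing of mixed cumulants
\cite{Sp,BCS} in the following form. If $x_1,\dots,x_n$ are identically distributed and
free (conditionally independent), then
\begin{equation}\label{mc}
\E[x_{i_1}^{w_1}b_1\cdots x_{i_k}^{w_k}b_k]
=\sum_{\pi\le\ker\ii}\kappa_\pi(x_1^{w_1}b_1,\dots,x_1^{w_k}b_k),
\end{equation}
where $\pi$ runs over noncrossing partitions (all partitions). Here $\kappa_\pi$ is a
nested product with one cumulant for each block. So a term vanishes unless all block
words of $(\pi,w)$ lie in $K(x_1)$.

\begin{proof}[Proof of Theorem \ref{finite}]
Permutation matrices satisfy every $(R_w)$, so we may assume in both directions that the
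$x_i$ are identically distributed. By \eqref{mc}, $u$-invariance over $\B$ means that
\begin{equation}\label{finv}
\sum_\pi\kappa_\pi(x_1^{w_1}b_1,\dots,x_1^{w_k}b_k)\otimes\Delta^w_\pi(\jj)=0
\qquad\text{for all } w,\ \jj,\ b_1,\dots,b_k .
\end{equation}
We claim that this is equivalent to $K(x_1)\subseteq W(u)$. If the inclusion holds, every
term vanishes by Lemma \ref{blocks}. If it fails, let $w$ be a shortest word in
$K(x_1)\setminus W(u)$. By the same lemma every term with $\pi\ne1_k$ vanishes. The term
with $\pi=1_k$ is nonzero for suitable $\jj$ and $b_r$, so \eqref{finv} fails.

If $K(x_1)\subseteq W_G$, the claim and Corollary \ref{hull} give invariance. Conversely,
apply the claim to the matrix of Lemma \ref{test}.
\end{proof}

For Theorem \ref{definetti} we quote the two basic de Finetti theorems.

\begin{theorem}[{\cite[Theorem 1.1]{KS}, \cite[Theorem 1.1]{Cu1}; \cite[Chapter 1]{Ka}}]
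\label{known}
Let $\M$, $\phi$, $X$ be as in Theorem \ref{definetti}. If $X$ is $S^+$-invariant, there
is a $\phi$-preserving conditional expectation $\E$ onto the tail algebra
$\B=\bigcap_nW^*(x_i:i>n)$, and the $x_i$ are $*$-free and identically distributed over
$\B$. If $\M$ is commutative and $X$ is $S$-invariant, the same holds with conditional
independence.
\end{theorem}

The statement in \cite{Cu1} does not name $\B$. We only need that $\B$ lies in the tail
algebra, and this is automatic. Indeed, if $p_1,p_2,\dots$ are translates of a
$*$-polynomial $p$ in $X$ to disjoint sets of indices, then the $p_t-\E[p]$ are uniformly
bounded and orthogonal in $L^2(\phi)$. So the averages of the $p_t$ converge strongly to
$\E[p]$, and the elements $\E[p]$ are weakly dense in $\B$.

\begin{proof}[Proof of Theorem \ref{definetti}]
Since $W_S$ contains all words, $X$ is $S^+$-invariant ($S$-invariant), and Theorem
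\ref{known} applies. Let $u$ be the generating matrix of $C(G^+,3)$ (of $C(G,3)$). For
$\jj\in[3]^k$, Definition \ref{inv} gives
\[
\sum_{\ii\in[3]^k}\phi(b_0x_{i_1}^{w_1}b_1\cdots x_{i_k}^{w_k}b_k)\,u^w_{\ii\jj}
=\phi(b_0x_{j_1}^{w_1}b_1\cdots x_{j_k}^{w_k}b_k)\,1
\]
whenever the $b_r$ are $*$-polynomials in $x_4,x_5,\dots$. Both sides are weak$^*$
continuous in each $b_r$ separately, so the identity holds for all $b_r\in\B$. We have
$\phi=\phi\circ\E$, and the functionals $\phi(b_0\,\cdot\,)$ separate the points of $\B$.
Hence $(x_1,x_2,x_3)$ is $u$-invariant over $\B$, and Theorem \ref{finite} gives the
type.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof3}

In both cases $X$ is exchangeable, so $\phi(x_\ii^w)$ depends only on $w$ and $\ker\ii$.
Every partition of $[k]$ is a kernel. By induction on the refinement order there are
unique scalars $c^w_\pi$ such that
\[
\phi(x_\ii^w)=\sum_{\pi\le\ker\ii}c^w_\pi ,
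\]
the sum being over all partitions below $\ker\ii$. For any $u\in M_n(\A)$, the
$u$-invariance of $X$ therefore means that
\begin{equation}\label{iinv}
\sum_\pi c^w_\pi\,\Delta^w_\pi(\jj)=0\qquad\text{for all } w,\ \jj .
\end{equation}

Say that $\jj$ \emph{isolates} $\pi$ if $\ker\jj\le\pi$, and $\ker\ii\le\pi$ whenever
$u^w_{\ii\jj}\ne0$. In that case $\Delta^w_\sigma(\jj)=0$ for every $\sigma\not\le\pi$,
directly from the definition of $\Delta$. So the sum in \eqref{iinv} runs only over the
partitions below $\pi$. We use this twice.

\begin{lemma}\label{crossing}
If $X$ is $S^+$-invariant, then $c^w_\pi=0$ for every crossing partition $\pi$.
\end{lemma}

\begin{proof}
Otherwise fix $w$ and a minimal crossing $\pi$ with $c^w_\pi\ne0$. Let $V,V'$ be two
blocks that cross. Put
\[
p=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
q=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\quad
u=\begin{pmatrix}p&1-p\\1-p&p\end{pmatrix}\oplus\begin{pmatrix}q&1-q\\1-q&q\end{pmatrix}.
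\]
This $4\times4$ matrix over $M_2(\C)$ is biunitary and satisfies every $(R_v)$, so $X$ is
$u$-invariant. Let $\jj$ equal $1$ on $V$, equal $3$ on $V'$, and take distinct constant
values greater than $4$ on the other blocks. Then $\jj$ isolates $\pi$. Every
$\sigma<\pi$ with $c^w_\sigma\ne0$ is noncrossing, so $\Delta^w_\sigma=0$ by Lemma
\ref{blocks}. Hence \eqref{iinv} gives $\Delta^w_\pi(\jj)=0$.

Merging equal adjacent projections, this says $\Sigma_\ell=1$ for some $\ell\ge4$. Here
$\Sigma_\ell$ is the sum, over $e\in\{p,1-p\}$ and $f\in\{q,1-q\}$, of the product
$efe\cdots$ (or $fef\cdots$) with $\ell$ factors. But $\Sigma_2=\Sigma_3=1$, and the
identities $efe=e/2$, $fef=f/2$ give $\Sigma_{\ell+2}=\Sigma_\ell/2$. So
$\Sigma_\ell\neq1$ for $\ell\ge4$, a contradiction.
\end{proof}

Let $D$ be the set of all block words of pairs $(\pi,w)$ with $c^w_\pi\ne0$.

\begin{proposition}\label{criterion}
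Let $u\in M_n(\A)$ be any matrix, with $\A$ commutative in the classical case. Then $X$
is $u$-invariant if and only if $D\subseteq W(u)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{blocks} and \ref{crossing}, $c^w_\sigma\Delta^w_\sigma=0$ whenever all
block words of $(\sigma,w)$ lie in $W(u)$. So $D\subseteq W(u)$ implies \eqref{iinv}.

Conversely, suppose that $X$ is $u$-invariant and $D\not\subseteq W(u)$. For a suitable
$w$, choose $\pi$ minimal among the partitions that have $c^w_\pi\ne0$ and a block $V$
with $w|_V\notin W(u)$. Let $\jj$ take arbitrary values in $[n]$ on $V$, and distinct
constant values greater than $n$ on the other blocks. Then $\jj$ isolates $\pi$. By
minimality, $c^w_\sigma\Delta^w_\sigma=0$ for all $\sigma<\pi$. Hence \eqref{iinv} gives
$\Delta^w_\pi(\jj)=0$. Each factor outside $V$ is $1$, so this is the relation
$(R_{w|_V})$ at the arbitrary tuple $\jj|_V$. Thus $w|_V\in W(u)$, a contradiction.
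\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=G(D)$, which does not depend on $n$. By Proposition \ref{criterion} and Corollary
\ref{hull}, a biunitary matrix leaves $X$ invariant if and only if it satisfies the
defining relations of $G$. This proves A and B.

Suppose that $\phi$ is a faithful state and the $x_i$ are not all equal. By
exchangeability,
\[
c^{\s1}_{1_2}=\phi(x_1^*x_1)-\phi(x_1^*x_2)
=\tfrac12\,\phi\big((x_i-x_j)^*(x_i-x_j)\big)\qquad(i\ne j),
\]
which is positive. Likewise $c^{1\s}_{1_2}>0$. So $\s1,1\s\in D$, and by Proposition
\ref{criterion} invariance forces $u^*u=\bar u^*\bar u=1$. As $u$ and $\bar u$ are
invertible, $u$ is biunitary.
\end{proof}

\section{Remarks on the hypotheses}\label{remarks}

\begin{remark}[Small $n$]
For $n=1$ every row gives a closed subgroup of the circle, and so cannot be told apart
from some $H_m$. For $n=2$, a generating matrix of $B_s^+$ has the form
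$\left(\begin{smallmatrix}a&1-a\\1-a&a\end{smallmatrix}\right)$ with $a=a^*$ and
$a^2+(1-a)^2=1$. Thus $a$ is a projection, and invariance is merely exchangeability. This
explains the bounds in Theorem \ref{finite}.
\end{remark}

\begin{remark}[Constant sequences]
If $x_i=x\ne0$ for all $i$ and $\phi$ is a faithful state, then $D=\{1,\s\}$. Among
biunitary matrices the maximal symmetry is $B^+$, or $B$ in the classical case. Without
biunitarity there is no greatest symmetry. Indeed, the matrices
$\left(\begin{smallmatrix}t&1+t\\1-t&-t\end{smallmatrix}\right)$, $t\in\mathbb R$, have
order two and satisfy $(R_1)$. Their entries are unbounded, so no compact matrix quantum
group contains them all.
\end{remark}

\begin{remark}[The variables that are not moved]
The introduction of \cite{Liu2} describes $\mathcal{DS}(X,\phi)$ through the invariance
of $(x_1,\dots,x_n)$ alone, whereas its Section 2.5 also keeps track of
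$x_{n+1},x_{n+2},\dots$, as we do. For the sequences in the table the two readings agree,
since $u\oplus1$ satisfies the same relations as $u$. So Theorem \ref{definetti} holds
under either reading.

Theorem \ref{main} requires the second one. Let $x_i=s_0+s_i$, with $s_0,s_1,\dots$ free
standard semicircular elements. This sequence is quantum exchangeable. For $n\ge2$ the
tuple $(x_1,\dots,x_n)$ is invariant under $-I$. It is not invariant under
$\operatorname{diag}(-1,1,\dots,1)$, because $\phi(x_1x_2)=1$. These two matrices satisfy
the same relations $(R_w)$, so no row describes the symmetry of the tuple.
\end{remark}

\begin{remark}[The classical case]
As in \cite[Section 8]{Liu2}, part B of Theorem \ref{main} concerns ordinary groups.
Commuting variables can have further quantum symmetries. For example, independent uniform
signs are invariant under the quantum symmetry group $O_n^{-1}$ of the hypercube
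\cite{BBC}.
\end{remark}

\end{document}
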